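\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\title[Curve shortening flow with arbitrary contact angles]{A Grayson theorem for curve shortening flow with arbitrary contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fate of every embedded arc which moves by curve shortening flow in a bounded convex planar domain and meets the boundary at two arbitrary prescribed angles. In infinite time, such an arc converges to a ``critical chord'' or to a (unique) ``rotating wave''. In finite time, it contracts to a self-similar ``droplet'' or detaches from the boundary with bounded curvature. Rotation and detachment are impossible for right angles, and we show that both occur in general.
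\end{abstract}

\maketitle

\section{Introduction}

A closed embedded planar curve which moves by curve shortening flow has only one possible fate: by the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr}, it shrinks to a round point. An interface inside a container ends on the wall instead, at an angle fixed by the surface energies of the two phases (Young's law). This angle is a right angle only if the wall favours neither phase.

The right-angled problem is now well understood. Stahl \cite{St} treated convex curves. Langford and Zhu \cite{LZ} extended Huisken's distance comparison principle \cite{Hu98} by reflection, and deduced that an embedded arc in a convex domain converges to a chord or contracts to a round half-point. Bourni--Burns--Langford \cite{BBL} found the sharp rate of contraction, and Bao--Sarnataro \cite{BS} have revisited the problem by classifying tangent flows. For other angles, the results known to us concern straight walls. Altschuler--Wu \cite{AW} treated graphs in a strip, and Chen--Guo \cite{CG} graphs over a line with angles at most $\pi/2$. The angle $\pi/3$ arises for symmetric lens-shaped networks \cite{Sch,BN}.

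We treat all embedded arcs and all pairs of angles. Let $\Omega\subset\R^2$ be a compact convex domain with smooth boundary $S$, and fix $\alpha_0,\alpha_1\in(0,\pi)$. An embedded arc with endpoints on $S$ divides $\Omega$ into two \emph{sides}. We require the side on its left to have angles $\alpha_0$ and $\alpha_1$ at the initial and final endpoints. The other side then has angles $\pi-\alpha_0$ and $\pi-\alpha_1$. Young's law is the case $\alpha_0=\alpha_1$.

Three kinds of special solution appear. A \emph{critical chord} is a segment satisfying the boundary conditions. A \emph{droplet} is a compact arc in a half-plane which satisfies the boundary conditions and shrinks homothetically. A \emph{rotating wave} is a time-periodic solution whose endpoints travel once around $S$ in each period; it is required to be embedded, except that its endpoints may meet.

\begin{theorem}\label{thm:main}
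Let $\{\Gamma_t\}_{t\in[0,T)}$ be the maximal embedded curve shortening flow with contact angles $\alpha_0,\alpha_1$ starting from a smooth embedded arc in $\Omega$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item $T=\infty$, and $\Gamma_t$ converges smoothly to a critical chord.
\item $T=\infty$, and $\Gamma_t$ is smoothly asymptotic to a rotating wave. In this case $\alpha_0\ne\alpha_1$, the domain has no critical chord, and its rotating wave is unique up to time translation.
\item $T<\infty$, $\Gamma_t$ converges to a point $x_0\in S$, and
\[
\frac{\Gamma_t-x_0}{\sqrt{2(T-t)}}
\]
converges smoothly to a droplet in the tangent half-plane at $x_0$.
\item $T<\infty$, and $\Gamma_t$ converges smoothly to an arc which is embedded except that its endpoints coincide. The side enclosed by this loop has angle sum $\Lambda>\pi$, and the loop has a corner of angle $\Lambda-\pi$.
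\end{enumerate}
\end{theorem}

We call (d) \emph{detachment}. It resembles the collapse of an edge with bounded curvature in network flow \cite{MNP}. None of the alternatives can be dropped.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[(i)]
\item Detachment never occurs if $\alpha_0+\alpha_1=\pi$. For every other pair of angles, it occurs in every $\Omega$ for a nonempty open set of initial arcs.
\item Suppose that one side of $\Gamma_0$, with angle sum $\Lambda$, lies in a sufficiently small neighbourhood of a point of $S$ of positive curvature. If $\Lambda\le\pi$, then \emph{(c)} occurs. If $\Lambda\ge\sqrt2\,\pi$, then \emph{(d)} occurs.
\item If $\Omega$ is a disc and $\alpha_0=\pi-\alpha_1\neq\pi/2$, then \emph{(b)} occurs for every centrally symmetric initial arc.
\end{enumerate}
\end{theorem}

Thus, under Young's law, the right angle is the only angle for which the dichotomy of \cite{LZ} holds. Small drops always contract if their angle is at most $90^\circ$, and always detach if it is at least $\pi/\sqrt2\approx127.3^\circ$.

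At a detachment the chord-arc ratio degenerates, so there can be no distance comparison principle for general angles. We use instead a version of Huisken's monotonicity formula \cite{Hu90}, and pass to limits along good time slices as in \cite{Il}. We exclude higher multiplicity by showing that the rescaled gap between two sheets must grow. This principle goes back at least to \cite{LW,BK}, and the finite-time part of our argument is closest in spirit to \cite{BS}.

When $\alpha_0\ne\alpha_1$ the energy is multivalued, and it does not even bound the length. Two devices replace it. The first is the length in a sheared metric, which controls the travel of the endpoints. The second is a corrected intersection number, which remains monotone when endpoints overtake one another. The use of zero counting to find rotating waves follows Angenent--Fiedler \cite{AF}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:zero} the zero counting arguments. In Section \ref{sec:mono} we classify blow-up limits. Finite-time singularities are analysed in Section \ref{sec:finite}, and long time behaviour in Section \ref{sec:long}. Section \ref{sec:examples} proves Theorem \ref{thm:examples}.

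\section{Curve shortening flow with prescribed contact angles}\label{sec:prelim}

\subsection{Evolution equations}
Let $z:\R\to S$ be a counterclockwise arclength parametrisation, with period $P$. Write $e=z'$ and $n=Je$, where $J$ is rotation by $\pi/2$, and let $\kappa^S\ge0$ be the curvature of $S$.

An \emph{arc} is an immersion $\gamma:[0,1]\to\Omega$ with endpoints $p_i=\gamma(i)=z(\sigma_i)$. We denote arclength by $s$ and set $\gamma_s=(\cos\theta,\sin\theta)$, $\nu=J\gamma_s$ and $\kappa=\theta_s$. Put
\[
a_0=\pi-\alpha_0,\qquad a_1=\alpha_1,\qquad \omega_i=\cos a_i\,e+\sin a_i\,n .
\]
The flow is
\begin{equation}\label{eq:flow}
\inner{\pd_t\gamma}{\nu}=\kappa,\qquad \gamma_s=\omega_0\ \text{ at } p_0,\qquad \gamma_s=-\omega_1\ \text{ at } p_1 .
\end{equation}
So $\omega_i$ points from $p_i$ into the curve.

An \emph{embedded} arc is injective and meets $S$ only at its endpoints. For such an arc we choose $0<\sigma_0-\sigma_1<P$. The left side then meets $S$ in $z([\sigma_1,\sigma_0])$, and the Gauss--Bonnet theorem gives
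\begin{equation}\label{eq:GB}
\int_\Gamma\kappa\,ds=\alpha_0+\alpha_1-\int_{\sigma_1}^{\sigma_0}\kappa^S\,d\sigma .
\end{equation}
An arc is \emph{weakly embedded} if it is a $C^1$ limit of embedded arcs satisfying the boundary conditions, and maps $(0,1)$ injectively into $\Omega\setminus S$. Then $0\le\sigma_0-\sigma_1\le P$, and \eqref{eq:GB} still holds.

Let $\lambda=\inner{\pd_t\gamma}{\gamma_s}$. At the endpoints,
\begin{equation}\label{eq:speed}
\dot\sigma_0=-\frac{\kappa(p_0)}{\sin\alpha_0},\qquad \dot\sigma_1=\frac{\kappa(p_1)}{\sin\alpha_1},\qquad \lambda(p_i)=-\dot\sigma_i\cos\alpha_i .
\end{equation}
Differentiating \eqref{eq:flow} gives
\begin{equation}\label{eq:kappa}
\theta_t=\theta_{ss}+\lambda\theta_s,\qquad \kappa_t=\kappa_{ss}+\lambda\kappa_s+\kappa^3,\qquad \kappa_s+\lambda\kappa=\kappa^S\dot\sigma_i\ \text{ at }p_i .
\end{equation}
Writing $L$ for the length and $Q=\int\kappa^2ds$, we also have
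\begin{equation}\label{eq:energy}
\frac{dE}{dt}=-Q,\qquad\text{where}\quad E=L-\sigma_0\cos\alpha_0+\sigma_1\cos\alpha_1 .
\end{equation}

\subsection{Regularity}
We use the standard theory of quasilinear parabolic equations \cite{Li}. An immersed $C^{2,\beta}$ arc satisfying the boundary conditions has a unique short time evolution. It is smooth for $t>0$ and depends continuously on the initial arc.

Near $S$ we use the coordinates $z(\sigma)+d\,n(\sigma)$. In them, an end of the curve is a graph $\sigma=u(d,t)$, where $u$ solves a quasilinear parabolic equation with $u_d=\cot a_i$ at $d=0$. Suppose that a piece of a solution is a graph with bounded gradient, either in these coordinates or over a line. Then all of its derivatives are bounded in any smaller parabolic neighbourhood. We call these the \emph{graphical estimates}. They, and the next lemma, hold uniformly for magnified copies of $\Omega$.

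\begin{lemma}\label{lem:Q}
Along a weakly embedded solution,
\[
L^{-1}\le C(1+Q),\qquad \frac{dQ}{dt}+\int\kappa_s^2\,ds\le C(1+Q)^3 .
\]
Consequently, a sequence of such solutions with $L$ and $Q$ bounded at time $0$ has a subsequence which converges on a uniform interval $[0,\delta]$, in $C^1$, and smoothly for $t>0$.
\end{lemma}

\begin{proof}
If $L$ is small, then $\sigma_0-\sigma_1$ is close to $0$ or $P$. By \eqref{eq:GB}, $|\int\kappa|\ge c>0$, so $LQ\ge c^2$. Next, \eqref{eq:speed} and \eqref{eq:kappa} give
\[
\frac{dQ}{dt}=-2\int\kappa_s^2+\int\kappa^4+\big[2\kappa\kappa_s+\lambda\kappa^2\big]_{p_0}^{p_1}\le-2\|\kappa_s\|_2^2+(Q+C)\|\kappa\|_\infty^2+C\|\kappa\|_\infty^3 .
\]
Insert $\|\kappa\|_\infty^2\le Q/L+2Q^{1/2}\|\kappa_s\|_2$ and apply Young's inequality to obtain the second estimate.

It follows that $Q$ and $\int\|\kappa\|_\infty^4dt$ are bounded on a uniform time interval. Hence the curves are bounded in $C^{1,1/2}$ and move equicontinuously. On parabolic neighbourhoods of fixed size they consist of graphs with bounded gradient, and the graphical estimates apply.
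\end{proof}

\begin{lemma}\label{lem:disc}
Let $B_t$ be the closed disc with centre $c$ and radius $\sqrt{R^2-2t}$. Suppose that a continuously varying subarc of a solution is disjoint from $B_0$ at time $0$. Suppose also that each of its ends either stays outside $B_t$, or is an endpoint $p_i$ with $\inner{c-p_i}{\omega_i}>0$ whenever $p_i\in B_t$. Then the subarc remains disjoint from $B_t$.
\end{lemma}

\begin{proof}
The function $|x-c|^2+2t$ satisfies the heat equation along the flow. At an endpoint of the second kind in $B_t$ it decreases into the curve, so it has no minimum there.
\end{proof}

\begin{lemma}\label{lem:limit}
A smooth limit of embedded solutions on an open time interval is weakly embedded.
\end{lemma}

\begin{proof}
If an interior point lay on $S$, the strong maximum principle would confine the curve to a supporting line of $\Omega$. This violates the boundary conditions.

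Suppose that two interior parameters have the same image at some time. The nearby pieces are ordered graphs, so they coincide at that time by the strong maximum principle. Repeating this along the curve gives $\gamma(s)=\gamma(c+s)$ with $c\neq0$, or $\gamma(s)=\gamma(c-s)$, for as long as both parameters are interior. The first identity puts an interior point on $S$. The second gives $\gamma_s(c/2)=0$.
\end{proof}

\section{Zero counting}\label{sec:zero}

We use Angenent's theorem \cite{An} in the following form. Let $w\not\equiv0$ solve a linear parabolic equation with smooth coefficients on an interval. Suppose that at each end, either $w\ne0$ or a homogeneous Robin condition holds. Then the number of zeros is finite at positive times and non-increasing, and it drops across every time at which there is a multiple zero. A zero at a Robin end is multiple. (A Robin condition becomes a Neumann condition on multiplying $w$ by a positive function, and is then handled by reflection as in \cite{An}.)

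\subsection{Motion of the endpoints}
By \eqref{eq:speed} and \eqref{eq:kappa}, the theorem applies to $\kappa$. We obtain the following, as in \cite{LZ}.

\begin{lemma}\label{lem:monotone}
Unless the solution is eventually stationary, there is a time after which $\kappa$ has a constant number of zeros, all simple and interior. In particular, $\sigma_0$ and $\sigma_1$ are eventually monotone.
\end{lemma}

If the endpoints move in opposite directions, then $\sigma_0$ and $\sigma_1$ are bounded, since $0\le\sigma_0-\sigma_1\le P$. Otherwise, after reflecting the plane if necessary, both increase.

\begin{lemma}\label{lem:shear}
Suppose that $\dot\sigma_0,\dot\sigma_1\ge0$, and let $U$ be a neighbourhood of $S$. There is a Riemannian metric on $\Omega$ whose length $\hat L$ satisfies
\begin{equation}\label{eq:shear}
\frac{d\hat L}{dt}\le-c(\dot\sigma_0+\dot\sigma_1)-cQ+C\operatorname{length}(\Gamma_t\cap U).
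\end{equation}
\end{lemma}

\begin{proof}
Choose $K$ so that $\cos a_i+K\sin a_i>0$ for $i=0,1$. Let $g(x,\xi)$ be the norm of a metric which is Euclidean outside $U$ and satisfies
\[
g(x,\xi)^2=(\inner{\xi}{e}+K\inner{\xi}{n})^2+\inner{\xi}{n}^2\quad\text{on } S .
\]
The first variation formula reads
\[
\frac{d\hat L}{dt}=\big[\inner{g_\xi}{\pd_t\gamma}\big]_{p_0}^{p_1}-\int g_{\xi\xi}(\nu,\nu)\,\kappa^2\,ds+\int b\,\kappa\,ds ,
\]
where $g_{\xi\xi}(\nu,\nu)\ge c>0$ and $b$ is bounded and supported in $U$. The boundary term equals
\[
-\sum_i\dot\sigma_i\,\frac{\cos a_i+K\sin a_i}{g(p_i,\omega_i)} .
\]
Young's inequality completes the proof.
\end{proof}

Since $\hat L$ is comparable to $L$, Gr\"onwall's lemma and \eqref{eq:energy} give the following conclusion. \emph{If $T<\infty$, then $L$ is bounded, and $\sigma_0,\sigma_1$ converge monotonically to finite limits as $t\to T$.}

\subsection{A corrected intersection number}
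Two solutions can gain intersections when an endpoint of one overtakes an endpoint of the other. The gains are nevertheless balanced by losses.

\begin{proposition}\label{prop:two}
Let $\Gamma_t$ and $\Gamma_t'$, $t\in(t_-,t_+)$, be weakly embedded solutions which are distinct at every time. For each $t_0>t_-$, there are only finitely many $t\in[t_0,t_+)$ with $p_0(t)=p_0'(t)$.
\end{proposition}

\begin{proof}
Time slices are real analytic away from their endpoints, so two slices which share a subarc have the same image. If this happens with opposite orientations, then $a_0=a_1$ and $p_0'=p_1$ from then on. But if $a_0=a_1$, the Hopf lemma applied to the two ends of $\Gamma_t$ shows that $p_0\neq p_1$. So we may assume that the images are always distinct.

Let $N(t)$ be the number of interior intersections. We examine $N$ near each common point at a given time.

A transverse interior intersection persists. Near an interior tangency, Angenent's theorem applies to the difference of two graphs. Such times are therefore isolated, and $N$ drops across them.

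Suppose that two endpoints with the same angle $a_i$ meet. The difference $w$ of the graphs $\sigma=u(d,t)$ satisfies $w_d=0$ at $d=0$, so it has a multiple zero. Again such times are isolated and $N$ drops.

Suppose finally that endpoints with different angles meet. At nearby times, the two ends cross once near $S$ if the endpoint with the larger $a_i$ is strictly ahead of the other. Otherwise they do not cross there. Set
\[
Z=N-\Big\lceil\epsilon\,\frac{\sigma_0-\sigma_1'}{P}\Big\rceil-\Big\lceil\epsilon\,\frac{\sigma_0'-\sigma_1}{P}\Big\rceil,\qquad \epsilon=\operatorname{sign}(a_0-a_1)\in\{-1,0,1\}.
\]
Then $Z$ is unaffected by meetings of this last kind.

So $Z$ is locally constant away from a discrete set of times, across each of which it drops. This set contains every time with $p_0=p_0'$. The sum of the two fractions lies in $[0,2]$, so $Z\ge-4$. The claim follows.
\end{proof}

\subsection{Sheeting}

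\begin{lemma}\label{lem:sheet}
Let $\Gamma^k_t$, $t\in[t_k,t_k']$, be weakly embedded solutions, with $t_k'-t_k$ bounded, whose endpoints leave every compact set uniformly in $t$. Suppose that $\Gamma^k_{t_k}$ converges in $C^1_{\mathrm{loc}}$ to $m\ge0$ copies of a line $\ell$.
\begin{enumerate}[(i)]
\item If $\Gamma^k_{t_k'}$ converges in $C^1_{\mathrm{loc}}$ to $m'\geq1$ copies of a line, then that line is $\ell$ and $m'\le m$.
\item Suppose that $m=1$, or that \emph{(i)} applies with $m'=m$. Then on any compact set, for large $k$, the curves $\Gamma^k_t$ with $t<t_k'$ consist of $m$ graphs over $\ell$. Their $C^1$ norms tend to zero uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:disc} to very large discs disjoint from $\ell$. This shows that on compact sets $\Gamma^k_t$ lies within $o(1)$ of $\ell$, uniformly in $t$.

Fix $\varepsilon>0$. Consider the segments of length $2$ whose midpoints lie in a given compact part of $\ell$, and which make an angle at least $\varepsilon$ with $\ell$. For large $k$, their ends never lie on $\Gamma^k_t$, and each segment meets $\Gamma^k_{t_k}$ transversally in $m$ points. By Angenent's theorem the number of intersections is non-increasing, and drops at any tangency. This proves (i).

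In case (ii) the number cannot drop: either it is $m$ at the final time, or it starts at $1$ and its parity is preserved. So no segment in the family is ever tangent to $\Gamma^k_t$. As $\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

\section{Monotonicity and blow-up limits}\label{sec:mono}

In this section and the next, $\{\Gamma_t\}_{t\in(0,T)}$ is a weakly embedded solution with $T<\infty$. Fix $x_0\in\Omega$ and set
\[
r=\sqrt{2(T-t)},\qquad \tau=-\log r,\qquad \tilde\Gamma_\tau=\frac{\Gamma_t-x_0}{r},\qquad
\mathcal D(\tau)=\int_{\tilde\Gamma_\tau}|\kappa\nu+x^\perp|^2e^{-|x|^2/2}ds .
\]
The rescaled domains converge to $\R^2$ if $x_0\notin S$, and to a half-plane $H$ if $x_0\in S$.

\subsection{The monotonicity formula}

\begin{proposition}\label{prop:mono}
The integrals $\int_{\tilde\Gamma_\tau}e^{-|x|^2/2}ds$ are bounded as $\tau\to\infty$, and $\int^\infty\mathcal D\,d\tau<\infty$.
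\end{proposition}

\begin{proof}
Let $\rho=(2\pi r^2)^{-1/2}e^{-|x-x_0|^2/2r^2}$. For any orthonormal frame $\xi,\xi'$,
\begin{equation}\label{eq:rho}
\rho_t+\nabla^2\rho(\xi,\xi)+\frac{(\pd_{\xi'}\rho)^2}{\rho}=0 .
\end{equation}
Huisken's computation \cite{Hu90}, with boundary terms retained, gives
\[
\frac{d}{dt}\int_{\Gamma_t}\rho\,ds=-\frac{\mathcal D}{\sqrt{2\pi}\,r^2}+\big[\lambda\rho-\inner{\nabla\rho}{\gamma_s}\big]_{p_0}^{p_1}.
\]
By \eqref{eq:flow} and \eqref{eq:speed}, the contribution of $p_i$ to the last term is
\[
(-1)^i\cos\alpha_i\,(\dot\sigma_i\rho-\pd_e\rho)+\sin\alpha_i\,\pd_n\rho .
\]
If $x_0\notin S$, this is integrable in time, because $\sigma_i$ is eventually monotone and bounded.

Now let $x_0=z(0)$. On $S$ we have $|\inner{x-x_0}{n}|\le C|x-x_0|^2$. Hence $|\pd_n\rho|$ and $(\pd_n\rho)^2/\rho$ are $O(r^{-1})$ there. Put $\varrho(\sigma,t)=\rho(z(\sigma),t)$. By \eqref{eq:rho}, $\varrho_t+\varrho_{\sigma\sigma}=O(r^{-1})$, and clearly $\varrho_\sigma(0,t)=0$. The functions $G_i(t)=\int_0^{\sigma_i(t)}\varrho\,d\sigma$ are bounded, since $\sigma_i$ is bounded, and they satisfy
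\[
\dot G_i=\dot\sigma_i\rho(p_i)-\pd_e\rho(p_i)+O(r^{-1}).
\]
Therefore
\[
\frac{d}{dt}\Big(\int_{\Gamma_t}\rho\,ds-G_0\cos\alpha_0+G_1\cos\alpha_1\Big)=-\frac{\mathcal D}{\sqrt{2\pi}\,r^2}+O(r^{-1}).
\]
The error is integrable in $t$, and $d\tau=r^{-2}dt$.
\end{proof}

We may therefore fix an increasing sequence of \emph{good times} $\tau_j\to\infty$, with $\tau_{j+1}-\tau_j\to0$ and $\mathcal D(\tau_j)\to0$.

\subsection{Blow-up limits}
Along a solution of the shrinker equation $\kappa\nu+x^\perp=0$, the function $h=-\inner{x}{\nu}=\kappa$ satisfies $h_s=h\inner{x}{\gamma_s}$. Thus
\begin{equation}\label{eq:first}
h\,e^{-|x|^2/2}\quad\text{is constant.}
\end{equation}
If the constant is zero, the curve lies in a line through the origin. Otherwise the curve is bounded, because $|h|\le|x|$, and its polar angle changes at a rate bounded away from zero. From now on, droplets are normalised to solve this equation.

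\begin{lemma}\label{lem:blowup}
Every subsequence of $\tilde\Gamma_{\tau_j}$ has a further subsequence which converges in $C^1_{\mathrm{loc}}$ to one of the following:
\begin{enumerate}[(I)]
\item $m\ge0$ copies of a line through the origin, which is $\pd H$ if $x_0\in S$;
\item one or two rays from the origin, each being the limit of an end of the curve and having the corresponding direction $\omega_i$;
\item a droplet, which is the limit of the entire curve.
\end{enumerate}
\end{lemma}

\begin{proof}
In each ball, the length and $\int\kappa^2$ are bounded. By Lemma \ref{lem:Q}, the entire curve cannot converge to a point. So a subsequence converges in $C^1_{\mathrm{loc}}$ to a locally finite collection of curves, each of finite length in every ball. They solve the shrinker equation weakly, hence smoothly. They can terminate only at limits of $p_0$ or $p_1$, where they satisfy the boundary conditions.

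A limit curve which is not straight is bounded, so it has finite length and two endpoints. This is case (III).

A straight limit curve is a full line through the origin, or a ray transverse to $\pd H$ which therefore starts at the origin. Distinct lines would cross, contradicting embeddedness. Finally, $\pd H$ cannot occur together with a ray, because an arc close to $\pd H$ would separate the endpoint from the rest of the corresponding end.
\end{proof}

\begin{lemma}\label{lem:droplet}
Droplets with given angles are isolated in the $C^1$ topology. The bounded side of a droplet has angle sum less than $\sqrt2\,\pi$.
\end{lemma}

\begin{proof}
After a rotation and possibly a reflection, $H$ is the upper half-plane. The droplet leaves $(r_0,0)$, where $r_0>0$, and its bounded side has some angle $\beta_0$ there. For every $r_0>0$, the solution with these initial data first meets the negative axis transversally, at a point $(-r_1,0)$ and with an interior angle $\beta_1(r_0)$. The function $\beta_1$ is real analytic on $(0,\infty)$. So it suffices to show that it is not constant.

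Suppose that it is, and let $r_0\to\infty$. The arc and the axis bound a convex region of fixed area $\frac12\int h=\frac12(\beta_0+\beta_1)$. Since $|\kappa|\le|x|$, the arc reaches height $c/(1+r_i)$ within distance $1$ of its $i$th endpoint. The area is thus at least $cr_0/(1+r_1)$, so $r_1\to\infty$ as well.

With $R=\max\{r_0,r_1\}$, convexity now shows that the region contains the half-disc of radius $c/R$ about the origin. At the point of the arc nearest to the origin we have $c/R\le h=|x|\le C$. So the constant in \eqref{eq:first} is at least $c/R$. At one of the endpoints it is at most $Re^{-R^2/2}$, a contradiction.

For the second claim we use a result of Abresch and Langer \cite{AL}. On a shrinker which is neither a line nor a circle, $|x|$ is periodic, and over one period the polar angle advances by some $\Theta\in(\pi,\sqrt2\,\pi)$. The tangent also turns by $\Theta$ over a period. A droplet spans the polar angle $\pi$, which is less than one period. Its total turning $\beta_0+\beta_1$ is therefore less than $\Theta$. For the circle it equals $\pi$.
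\end{proof}

\section{Contraction or detachment}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $\{\Gamma_t\}_{t\in(0,T)}$ be a weakly embedded solution with $T<\infty$. Either it contracts as in Theorem \ref{thm:main}(c), or it extends smoothly to time $T$ and $\Gamma_T$ is weakly embedded. In the latter case, if the endpoints of $\Gamma_T$ coincide, then $a_0\ne a_1$.
\end{theorem}

\begin{proof}
\emph{Step 1: a droplet occurs as a limit.} Suppose that, for some $x_0$, a subsequence of $\tilde\Gamma_{\tau_j}$ converges to a droplet $\Sigma$.

Consider any times $\tau^k\to\infty$ at which the rescaled curves are bounded and have bounded $L$ and $Q$. By Lemma \ref{lem:Q}, the rescaled flows subconverge on $[\tau^k,\tau^k+\delta]$, in $C^1$, and smoothly after the initial time. Since $\int^\infty\mathcal D<\infty$, the limit is a stationary droplet. If the curves $\tilde\Gamma_{\tau^k}$ lie in a sufficiently small $C^1$ neighbourhood of $\Sigma$, this droplet is $\Sigma$, by Lemma \ref{lem:droplet}.

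In particular, $\tilde\Gamma_\tau$ enters a small $C^2$ neighbourhood $\mathcal U$ of $\Sigma$ at arbitrarily large times. Moreover, if $\tilde\Gamma_\tau\in\mathcal U$, then the rescaled flow is within $o(1)$ of $\Sigma$, in every $C^l$ norm, on $[\tau+\delta/2,\tau+\delta]$. Iterating gives smooth convergence to $\Sigma$, which is (c).

\smallskip
We assume from now on that (III) does not occur for any $x_0$. We fix $x_0$ and bound the curvature near $(x_0,T)$. Given times $\tau^k\to\infty$, put $r_k=e^{-\tau^k}$ and
\[
\Gamma^k_t=r_k^{-1}\big(\Gamma_{T+r_k^2t}-x_0\big),\qquad\text{so that}\quad\Gamma^k_{-1/2}=\tilde\Gamma_{\tau^k}.
\]

\emph{Step 2: the endpoints.} Let $y_i(\tau)=|p_i-x_0|/r$.

\begin{claim}\label{cl:near}
Either $y_i\to0$ (we call $p_i$ \emph{near}) or $y_i\to\infty$ (we call $p_i$ \emph{far}).
\end{claim}

If $p_i\not\to x_0$, this is clear. Otherwise $|p_i-x_0|$ is eventually non-increasing, so $y_i(\tau')\le e^{\tau'-\tau}y_i(\tau)$ for $\tau'\geq\tau$. By Lemma \ref{lem:blowup}, the only limit points of $y_i(\tau_j)$ are $0$ and $\infty$. The inequality prevents this sequence from passing from small to large values, so it converges to one of them. The same inequality extends the convergence to all times. This proves the claim.

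\begin{claim}\label{cl:block}
Suppose that the $\tau^k$ are good times and that the limit is empty or of type \emph{(II)}. Then the far endpoints of $\Gamma^k_t$ leave every compact set, uniformly for $t\in[-\frac12,0)$.
\end{claim}

We may assume that $x_0\in S$. Take a disc of large radius $R$ whose centre $c$ lies in $H$ at height $(1-\varepsilon)R$. If $\varepsilon$ is small, then $\inner{c-p}{\omega_i}>0$ for every point $p$ of $\pd H$ in the disc. If $R$ is large, the shrinking disc still covers an interval of $\pd H$ after time $\frac12$. Place one such disc arbitrarily far along $\pd H$ on each side of the origin, disjoint from the rays. By Lemma \ref{lem:disc}, no endpoint can pass either disc when $k$ is large. This proves the claim.

\smallskip
\emph{Step 3: no near endpoint.} All limits are now of type (I). For large $j$, let $m_j$ be the integer nearest to half the length of $\tilde\Gamma_{\tau_j}\cap B_1$. By Lemma \ref{lem:sheet}(i), $m_{j+1}\le m_j$ for large $j$. So $m_j$ is eventually equal to a constant $m$.

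If $m=0$, then Claim \ref{cl:block} and Lemma \ref{lem:disc} show that $\Gamma_t$ avoids a neighbourhood of $x_0$ for $t$ near $T$.

If $m=1$ and $x_0\notin S$, then Lemma \ref{lem:sheet}(ii) shows that for large $k$ the curve $\Gamma^k_t$ is a single graph of small slope near the origin, for all $t\in[-\frac12,0)$. The graphical estimates bound its curvature.

\begin{claim}\label{cl:gap}
The remaining cases, $m\ge2$, or $m\geq1$ and $x_0\in S$, do not occur.
\end{claim}

Fix $\delta\in(0,\frac18)$, and take any $\tau^k\to\infty$. Apply Lemma \ref{lem:sheet}(ii) between good times near $\tau^k-1$ and $\tau^k+|\log\delta|+1$, and then the graphical estimates. Along a subsequence, $\Gamma^k_t$ consists on compact sets of $m$ graphs over a fixed line for $t\in[-\frac12,-\frac12\delta^2]$. These graphs converge to zero in $C^2$.

If $x_0\in S$, we count the tangent line of $S$ at $x_0$ as a further sheet. It is a stationary solution, and by convexity it is disjoint from the other sheets. In all cases we then have at least two disjoint sheets. Let $\mu(\tau)$ be the least distance between points of $\overline B_1$ on different sheets at rescaled time $\tau$. Then $\mu>0$ and $\mu\to0$.

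Each sheet solves $u_t=u_{xx}/(1+u_x^2)$. The difference $w>0$ of two adjacent sheets therefore solves
\[
w_t=Aw_{xx}+Bw_x,\qquad A\to1,\quad B\to0 .
\]
At $t=-\frac12$ we have $w\ge\mu(\tau^k)$ for $|x|\le\frac12$. For a suitable absolute constant $C$, the function
\begin{equation}\label{eq:barrier}
\mu(\tau^k)\,e^{-C(t+1/2)}(1-4x^2)^2
\end{equation}
is a subsolution on $|x|\le\frac12$. So $w\ge c_0\mu(\tau^k)$ for $|x|\le\frac14$ at $t=-\frac12\delta^2$, where $c_0>0$ is \emph{independent of $\delta$}. Choose $\delta<c_0/4$ and rescale by $\delta^{-1}$. Since the sequence $\tau^k$ was arbitrary, we obtain
\[
\mu(\tau+|\log\delta|)\ge2\mu(\tau)\quad\text{for all large }\tau .
\]
This contradicts $\mu\to0$ and proves the claim.

\smallskip
\emph{Step 4: one near endpoint, or two with $a_0\ne a_1$.} Let the $\tau^k$ be good times. The limit consists of one ray, or of two distinct rays. Choose $R_k\to\infty$ so slowly that, in $B_{3R_k}$, the curve $\Gamma^k_{-1/2}$ and the boundary are still within $o(1)$ of their limits in $C^1$.

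For a near endpoint $p_i$, apply Lemma \ref{lem:sheet}(ii) with $m=1$ to the translates $\Gamma^k_t-R_k\omega_i$. For all $t\in[-\frac12,0)$, the curve crosses the unit segment centred at $R_k\omega_i$ and orthogonal to $\omega_i$ exactly once. Its tangent there is parallel to $\omega_i$ up to an error $o(1)$. We call the subarc from $p_i$ to this crossing a \emph{branch}.

On the parabolic boundary of a branch, $\theta$ is constant up to $o(1)$. At $p_i$ this follows from the boundary condition, since $p_i$ stays in $B_1$. By \eqref{eq:kappa} and the maximum principle, the same holds on the whole branch. Each branch is therefore a graph $\sigma=u(d,t)$ over $0\le d\le1$ with bounded gradient. Its curvature is bounded near the origin up to time $0$.

The rest of the curve starts far from the origin, and its ends remain far away by Claim \ref{cl:block}. By Lemma \ref{lem:disc}, it never enters $B_1$.

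\smallskip
\emph{Step 5: two near endpoints with $a_0=a_1$.} We show that this is impossible. Every limit along good times is a ray of multiplicity two.

Fix $\delta$ and take any $\tau^k\to\infty$. We argue as in Step 4, but apply Lemma \ref{lem:sheet}(ii) with $m=m'=2$ between good times near $\tau^k-1$ and $\tau^k+|\log\delta|+1$. For $t\in[-\frac12,-\frac12\delta^2]$, the two branches are graphs over $0\le d\le1$ which converge in $C^2$ to the same linear function. Their difference $w$, suitably signed, is positive for $d>0$. It satisfies
\[
w_t=Aw_{dd}+Bw_d+B'w,\qquad w_d(0,t)=0,
\]
with $A\to\sin^2a_0$ and $B,B'\to0$. By the Hopf lemma, $w>0$ at $d=0$ too.

Let $\mu(\tau)$ be the minimum of this difference over $0\le d\le1$ at rescaled time $\tau$. The barrier \eqref{eq:barrier}, with $d$ in place of $x$ and with $C$ depending only on $a_0$, satisfies the Neumann condition. As in Claim \ref{cl:gap}, we obtain $\mu(\tau+|\log\delta|)\ge2\mu(\tau)$ for a suitable $\delta$. This contradicts $\mu\to0$.

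\smallskip
By compactness of $\Omega$, the curvature is now bounded as $t\to T$. By Lemma \ref{lem:Q}, the solution extends smoothly to time $T$. Steps 3 and 4 show that $\Gamma_T$ has at most one sheet near each interior point of $\Omega$, and meets $S$ only at its endpoints. If these coincide at $x_0$, then both are near, as their speeds are bounded. So $a_0\ne a_1$ by Step 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $T<\infty$]
If (c) fails, the flow extends smoothly to $T$ and $\Gamma_T$ is weakly embedded. Embeddedness is an open condition, so by maximality of $T$ the endpoints of $\Gamma_T$ coincide.

Suppose that $\sigma_0-\sigma_1\to0$. For $t<T$ the endpoint $p_0$ is ahead of $p_1$ and the two ends do not cross. As $a_0\ne a_1$, this forces $a_0<a_1$. The corner has angle $a_1-a_0=\alpha_0+\alpha_1-\pi>0$. If instead $\sigma_0-\sigma_1\to P$, the same argument applies to the other side.
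\end{proof}

\section{Convergence to a critical chord or a rotating wave}\label{sec:long}

\subsection{Bounded travel}

\begin{lemma}\label{lem:chord}
Let $\{\Gamma_t\}_{t\in(0,\infty)}$ be a weakly embedded solution. If $\sigma_0$ and $\sigma_1$ are bounded as $t\to\infty$, then $\Gamma_t$ converges smoothly to a critical chord. If $\alpha_0=\alpha_1$, then in any case $\Omega$ has a critical chord.
\end{lemma}

\begin{proof}
Under either hypothesis, $E-L$ is bounded for large $t$. So \eqref{eq:energy} shows that $L$ is bounded and $\int^\infty Q\,dt<\infty$. The differential inequality of Lemma \ref{lem:Q} then forces $Q\to0$. By the same lemma, $L$ is bounded below, and every sequence of times tending to infinity has a subsequence along which $\Gamma_t$ converges smoothly to a critical chord. If the $\sigma_i$ are bounded, they converge by Lemma \ref{lem:monotone}, and their limits determine the chord.
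\end{proof}

\subsection{Unbounded travel}
It remains to consider an embedded solution with $T=\infty$ for which, after a reflection, $\sigma_0,\sigma_1\to+\infty$. Fix $t_0$ after which the conclusion of Lemma \ref{lem:monotone} holds.

The endpoint $p_0$ passes every point of $S$ infinitely often. A critical chord is a stationary solution, so Proposition \ref{prop:two} shows that \emph{$\Omega$ has no critical chord}. By Lemma \ref{lem:chord}, $\alpha_0\ne\alpha_1$.

The main difficulty is that the rotating endpoints might wind the curve into an ever longer spiral. The next proposition rules this out.

\begin{proposition}\label{prop:length}
For $t\ge t_0$, the length is bounded above and away from zero, and $\int_t^{t+1}Q$ is bounded.
\end{proposition}

\begin{proof}
We first bound the length near $S$. By \eqref{eq:speed}, $\kappa(p_0)<0<\kappa(p_1)$. The zeros of $\kappa$ divide the curve into a fixed number of arcs on which $\theta$ is monotone. We call the first and last of them the \emph{arms}.

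By \eqref{eq:kappa}, interior local maxima of $\theta$ do not increase in time, and interior local minima do not decrease. So the arcs other than the arms have bounded turning. They therefore have bounded length, because $\Omega$ is bounded.

On the arm at $p_0$, the angle $\theta$ decreases from $\theta_+(t)=\theta(p_0,t)$ to a local minimum $\theta_-(t)$. Both $\theta_\pm$ are non-decreasing in $t$. For $\varphi\in(\theta_-,\theta_+]$, let $x(\varphi,t)$ be the point of the arm with $\theta=\varphi$, and put $\nu_\varphi=(-\sin\varphi,\cos\varphi)$. Since $\kappa<0$ on the arm,
\begin{equation}\label{eq:support}
\pd_t\inner{x(\varphi,t)}{\nu_\varphi}=\kappa<0,\qquad
\inner{x(\varphi',t)}{\nu_\varphi}\le\inner{x(\varphi,t)}{\nu_\varphi}\quad\text{if }|\varphi'-\varphi|\le\pi .
\end{equation}

Define
\[
K_0=\{x\in\Omega:\ \inner{x-z(\sigma)}{J\omega_0(\sigma)}\le0\ \text{ for all }\sigma\}.
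\]
As $\inner{e}{J\omega_0}=-\sin a_0<0$, the inequality for a given $\sigma$ fails at the points of $S$ just behind $z(\sigma)$. So the compact set $K_0$ is disjoint from $S$.

We claim that $x(\varphi',t)\in K_0$ whenever
\[
\max\{\theta_-(t),\theta_+(t_0)\}+2\pi\le\varphi'\le\theta_+(t)-2\pi .
\]
Indeed, given $\sigma$, let $\varphi\in[\varphi'-\pi,\varphi'+\pi]$ be an angle of the vector $\omega_0(\sigma)$. At some time $t'\in(t_0,t)$ we had $p_0=z(\sigma)$ and $\theta_+=\varphi$. The angle $\varphi$ is attained on the arm throughout $[t',t]$, by the monotonicity of $\theta_\pm$. Hence \eqref{eq:support} gives
\[
\inner{x(\varphi',t)}{\nu_\varphi}\le\inner{x(\varphi,t)}{\nu_\varphi}\le\inner{z(\sigma)}{\nu_\varphi},
\]
which proves the claim.

The rest of the arm has bounded turning, hence bounded length. The same argument, with the orientation reversed, applies to the other arm. So there is a neighbourhood $U$ of $S$ such that $\operatorname{length}(\Gamma_t\cap U)\le C$.

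Next, integration by parts gives
\[
\frac{d}{dt}\int_{\Gamma_t}|x|^2ds\le-2L+C(1+\dot\sigma_0+\dot\sigma_1).
\]
Take $\hat L$ from Lemma \ref{lem:shear} for this $U$. For small $\varepsilon>0$, the quantity $\Phi=\hat L+\varepsilon\int|x|^2ds$ is comparable to $L$ and satisfies
\[
\frac{d\Phi}{dt}\le-2\varepsilon L-cQ+C .
\]
This bounds $L$ and $\int_t^{t+1}Q$.

Finally, \eqref{eq:shear} and Lemma \ref{lem:Q} give $d\hat L/dt\le-c/\hat L$ when $\hat L$ is small. As $T=\infty$, the length is bounded away from zero.
\end{proof}

\begin{proposition}\label{prop:bounded}
The curvature and all of its derivatives are bounded as $t\to\infty$.
\end{proposition}

\begin{proof}
Given $t_k\to\infty$, choose $t_k'\in[t_k-2,t_k-1]$ with $Q(t_k')\le C$. By Lemma \ref{lem:Q}, the flows $\Gamma_{t_k'+t}$ subconverge to a solution. Let $(0,T_\infty)$ be its maximal interval of existence as a smooth immersed solution.

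By continuous dependence, the convergence is smooth on compact subsets of this interval. So the limit is weakly embedded, by Lemma \ref{lem:limit}. Its length is bounded below, so it cannot contract. Theorem \ref{thm:finite} therefore forces $T_\infty=\infty$. In particular, all derivatives of the curvature of $\Gamma_{t_k}$ are bounded along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $T=\infty$]
Lemma \ref{lem:chord} gives (a) if the travel is bounded, so we continue with the case above. By Proposition \ref{prop:bounded}, the translates $\Gamma_{t_k+t}$ subconverge smoothly whenever $t_k\to\infty$. We call the resulting weakly embedded eternal solutions \emph{limit flows}.

\emph{Existence of a wave.} Define the lap time $\varpi(t)$ by $\sigma_0(t+\varpi(t))=\sigma_0(t)+P$. Suppose that $\varpi$ takes a value $b$ at arbitrarily large times. Applying Proposition \ref{prop:two} to $\Gamma_t$ and $\Gamma_{t+b}$, we find that these solutions eventually coincide, so $\varpi\equiv b$ eventually. By the intermediate value theorem, $\varpi$ therefore has a limit $\varpi_*\in[0,\infty]$.

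Since $\dot\sigma_0$ is bounded, $\varpi_*>0$. If $\varpi_*=\infty$, then any limit flow has bounded travel, and Lemma \ref{lem:chord} produces a critical chord. So $\varpi_*$ is finite.

A limit flow $\mathcal R_t$ then satisfies $\sigma^{\mathcal R}_0(t+\varpi_*)=\sigma^{\mathcal R}_0(t)+P$ for all $t$. By Proposition \ref{prop:two}, $\mathcal R_{t+\varpi_*}=\mathcal R_t$ for all $t$. Thus $\mathcal R$ is a rotating wave. By Lemma \ref{lem:monotone} and periodicity, $\sigma_0^{\mathcal R}$ is strictly increasing.

\emph{Convergence.} Define a continuous phase $\phi(t)$ by $\sigma_0(t)=\sigma_0^{\mathcal R}(t+\phi(t))$. Compare $\Gamma_t$ with $\mathcal R_{t+b}$ for each $b$. Unless $\Gamma_t$ eventually equals a time translate of $\mathcal R$, Proposition \ref{prop:two} shows that $\phi$ takes each value modulo $\varpi_*$ only finitely often. In either case $\phi$ has a finite limit $\phi_*$.

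Every subsequential limit of the flows $\Gamma_{t+k\varpi_*}$ thus has the same initial endpoint as $\mathcal R_{t+\phi_*}$ at all times. It therefore equals $\mathcal R_{t+\phi_*}$. Hence $\Gamma_t$ is smoothly asymptotic to $\mathcal R_{t+\phi_*}$.

\emph{Uniqueness.} Given two rotating waves, translate one in time so that their initial endpoints meet. If their mean velocities differ, these endpoints meet infinitely often, because one keeps lapping the other. If the mean velocities agree, the endpoints meet once in every period. By Proposition \ref{prop:two}, the waves eventually coincide. Being periodic, they are equal.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) If $\alpha_0+\alpha_1=\pi$, then both sides have angle sum $\pi$, so (d) is impossible. Otherwise we may assume, reversing the orientation if necessary, that $\alpha_0+\alpha_1>\pi$.

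Take a smooth loop based at a point of $S$ which is otherwise embedded, satisfies the boundary conditions, and has $\kappa>0$ at both ends. Consider nearby embedded arcs with $\sigma_0-\sigma_1=\varepsilon>0$. By continuous dependence and \eqref{eq:speed}, their evolutions exist as immersed solutions on a fixed interval $[0,\delta]$, on which $\dot\sigma_0-\dot\sigma_1\le-c<0$. If $\varepsilon<c\delta$, the endpoints meet while the curvature is bounded, so (d) occurs. These conditions are open in $C^{2,\beta}$.

(ii) Let $x_0$ be the given point, and put $f(x)=\inner{x-x_0}{n(x_0)}$. For small $\varepsilon$ the cap $\Omega\cap\{f<\varepsilon\}$ is small. At endpoints in the cap, $f$ increases into the curve. By the maximum principle, an arc which starts in the cap stays there.

By \eqref{eq:GB}, the area of the small side decreases at a rate of at least $\Lambda/2$. So $T<\infty$, and only the small side can contract or detach. If $\Lambda\le\pi$, Theorem \ref{thm:main} excludes (d). If $\Lambda\ge\sqrt2\,\pi$, Lemma \ref{lem:droplet} excludes (c).

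(iii) Here $a_0=a_1$, so central symmetry is preserved. The endpoints remain antipodal, which excludes (c) and (d). A chord of a disc makes equal angles at its two ends, which excludes (a).
\end{proof}

\subsection{Remarks}
When both angles are right angles, (b) and (d) are excluded and the only droplet is the semicircle. So Theorem \ref{thm:main} contains the theorem of \cite{LZ} for smooth bounded domains.

Theorem \ref{thm:examples}(ii) shows that a droplet exists whenever the angle sum is at most $\pi$. When neither angle is obtuse, it is unique by \cite{CG}. We do not determine the number of droplets for the other angles, or the exact threshold for their existence.

After a detachment, $\Gamma_T$ is a Jordan curve with one corner. It can be continued by the curve shortening flow of closed curves \cite{La}, and then shrinks to a round point in the interior of $\Omega$ by Grayson's theorem.

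\end{document}
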